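\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{How Bad Is Forming Your Own Opinion and Your Own Network?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The price of anarchy of opinion formation is known exactly when the social network is fixed and symmetric. Much less is known when people choose whom to listen to. In the $K$-nearest-neighbor game of Bhawalkar, Gollapudi, and Munagala (STOC 2013), each person follows the $K$ expressed opinions closest to their own belief and gives that belief relative weight $\rho$. For scalar opinions, they proved a constant upper bound for each $\rho>1$ and a lower bound of $1/\rho^2$ for $\rho<1$. This left open whether the price of anarchy is finite for $\rho\le 1$.

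We determine the worst-case price of anarchy of this game for every $\rho>0$. It is exactly $(\rho+1)(\rho+4)/\rho^2$ for scalar opinions, and exactly $(\rho+1)\max\{\rho+4,\,2\rho+1\}/\rho^2$ for Euclidean opinions of arbitrary dimension. Thus additional topics make the worst case worse if and only if $\rho>3$. We also find the exact worst case over all norms for every penalty $\norm{\cdot}^\alpha$ with $\alpha>1$. It is finite if and only if $\rho>(\alpha-1)^{\alpha-1}/\alpha^\alpha$. The upper bounds hold for correlated equilibria, and pure equilibria approach them.
\end{abstract}

\section{Introduction}

People adjust what they say to the company they keep, and they choose that company according to what they believe. The choice need not be mutual: a person can have many followers without following any of them. A basic question is how much disagreement such a society is left with, compared with what a planner could achieve. The worst ratio between the two is the \emph{price of anarchy} (PoA). We begin with the models in which this question has been studied.

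\paragraph{The FJ model.}
In the model of Friedkin and Johnsen \cite{FJ}, which extends that of DeGroot \cite{DeGroot}, person $i$ has a fixed internal opinion $s_i$. Their expressed opinion $z_i$ is an average of $s_i$ and the opinions of their neighbors. Bindel, Kleinberg, and Oren \cite{BKO} viewed this rule as a best response to a quadratic cost and proved that the worst-case PoA on undirected networks is $9/8$.

\paragraph{Symmetric models with general costs.}
Bhawalkar, Gollapudi, and Munagala \cite{BGM} obtained tight bounds for convex penalties on undirected networks. Banihashem, Hajiaghayi, JafariRaviz, Mittal, and Montaseri \cite{BHJMM}, whose work is our starting point, extended the theory to vector opinions and general symmetric costs. They found that for the penalty $\norm{\cdot}^\alpha$, the worst-case PoA depends on neither the dimension nor the (differentiable) norm. These proofs pair the two directions of each edge, so they need symmetry.

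\paragraph{Directed networks.}
On a fixed directed network the PoA is unbounded \cite{BKO}. Bounds are known under balance conditions, which prevent anyone from influencing much more than they are influenced \cite{BKO,CCL}.

\paragraph{The $K$-NN model.}
Bhawalkar et al.\ \cite{BGM} also introduced a game in which a directed network evolves together with the opinions. Each person follows the $K$ others whose expressed opinions are nearest to their own internal opinion, and gives the internal opinion relative weight $\rho$. For scalar opinions and quadratic costs, they showed that the PoA is bounded by a constant for each $\rho>1$, that it is at least $1/\rho^2$ for $\rho<1$, and that pure equilibria need not exist. Later work has studied a variant in which the cost is a maximum of distances \cite{CKV}, a stochastic variant \cite{CLLSH}, and populations that include language models \cite{JTLCL}. For the original game, the bounds of \cite{BGM} are the best that we know of; see the recent account in \cite{JTLCL}. They give no upper bound when people weigh their neighbors at least as much as themselves, and they do not cover vector opinions.

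\section{Our Contributions}

\subsection{The Multidimensional $K$-NN Model}

Fix a norm on $\R^m$, an exponent $\alpha>1$, a weight $\rho>0$, and an integer $K\ge1$. There are $n>K$ persons with internal opinions $s_i\in\R^m$. Given expressed opinions $z=(z_1,\dots,z_n)$, let $N_i(z)$ consist of the $K$ persons $j\ne i$ with the smallest values of $\norm{z_j-s_i}$. Ties are broken by any fixed measurable rule that does not depend on $z_i$. The individual and social costs are
\[
 c_i(z)=\rho\norm{z_i-s_i}^\alpha+\frac1K\sum_{j\in N_i(z)}\norm{z_i-z_j}^\alpha,
 \qquad SC(z)=\sum_i c_i(z).
\]
The game is \emph{Euclidean} if the norm is Euclidean and $\alpha=2$. It is \emph{scalar} if also $m=1$. The scalar game is the game of \cite{BGM}, with all costs divided by $K$.

\begin{definition}[Worst-Case Price of Anarchy]
A \emph{correlated equilibrium} is a random profile $x$ with finite expected costs such that $\E\,c_i(x)\le\E\,c_i(\phi(x_i),x_{-i})$ for every $i$ and every measurable $\phi$. The \emph{worst-case PoA} of a class of games is the least $\Gamma$ such that $\E\,SC(x)\le\Gamma\,SC(y)$ for every game in the class, every correlated equilibrium $x$, and every profile $y$. It is infinite if there is no such $\Gamma$.
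\end{definition}

Our lower bounds use pure Nash equilibria and do not depend on the tie-breaking rule. The values below are therefore the same for pure, mixed, and correlated equilibria.

\subsection{The Exact Price of Anarchy of Euclidean Games}

We first settle the original game.

\begin{theorem}\label{thm:line}
For every $\rho>0$, the worst-case PoA of scalar games, over all $n$ and $K$, is exactly
\[
 \frac{(\rho+1)(\rho+4)}{\rho^2}.
\]
\end{theorem}

For example, the value at $\rho=1$ is $10$. Our main theorem removes the restriction on the dimension.

\begin{theorem}\label{thm:main}
For every $\rho>0$, the worst-case PoA of Euclidean games, over all $n$, $K$, and $m$, is exactly
\[
 \Gamma(\rho)=\frac{(\rho+1)\max\{\rho+4,\ 2\rho+1\}}{\rho^2}.
\]
\end{theorem}

So the independence of dimension found in \cite{BHJMM} persists in this model precisely when $\rho\le3$. As $\rho\to\infty$, the scalar value tends to $1$ and the multidimensional value tends to $2$. The reason is that in high dimension a planner can move a few persons to a point that arbitrarily many others want to follow.

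The proof also gives the exact value for large neighborhoods.

\begin{theorem}\label{thm:largeK}
Let $\kappa=1+1/K$. For fixed $\rho$ and $K$, the worst-case PoA of Euclidean games is at most $(2\rho+\kappa)(\rho+\kappa)/\rho^2$. As $K\to\infty$, it converges to $(2\rho+1)(\rho+1)/\rho^2$.
\end{theorem}

The idea behind the upper bounds is as follows. At equilibrium, a person's neighbors are at least as close as any other $K$ persons, so we may test the equilibrium against any network. The planner's network is a poor test, because its in-degrees can be unbounded. We test against a resolvent of its Laplacian instead. The resolvent is symmetric, and it connects the followers of a popular person to one another. This gives Theorem~\ref{thm:largeK}. At the scale needed for Theorem~\ref{thm:main}, some rows of the resolvent have slightly too little mass. We repair them by moving mass from followed persons to their followers.

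The bounds also apply to repeated averaging, whether or not it converges.

\begin{corollary}\label{cor:dyn}
In a Euclidean game, start from any $z(0)$ and let each $z_i(t+1)$ be the best response to $z_{-i}(t)$. Then for every profile $y$,
\[
 \limsup_{T\to\infty}\frac1T\sum_{t<T}\sum_i c_i\big(z_i(t+1),z_{-i}(t)\big)\le\Gamma(\rho)\,SC(y).
\]
\end{corollary}

\subsection{General Norms and Exponents}

Our last theorem is the counterpart, in this model, of the formula of \cite{BHJMM} for powers of norms.

\begin{theorem}\label{thm:norm}
Fix $\alpha>1$ and let $\rho_\alpha=(\alpha-1)^{\alpha-1}/\alpha^\alpha$. The worst-case PoA over all $n$, $K$, $m$, and all norms is infinite if $\rho\le\rho_\alpha$. If $\rho>\rho_\alpha$, it is finite and equals
\[
 2^\alpha\Big(1+\frac1\tau\Big)^{\alpha-1}\max_{0\le u\le1/\tau}\frac{1+\rho u^\alpha}{(1-u+\rho u^\alpha)^\alpha},
 \qquad\text{where }\tau=\rho^{1/(\alpha-1)}.
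\]
\end{theorem}

For squared distances the threshold is $1/4$, whereas by Theorem~\ref{thm:main} the Euclidean norm has no threshold at all. Theorems~\ref{thm:line}, \ref{thm:main}, and~\ref{thm:norm} take the worst case over $K$. We do not determine the value for each individual $K$, dimension, and norm.

\subsection{Paper Organization}

Section~\ref{sec:lower} proves all the lower bounds. Section~\ref{sec:tools} develops tools for Euclidean games, and Section~\ref{sec:exact} uses them to complete Theorems~\ref{thm:line}--\ref{thm:largeK}. Section~\ref{sec:norm} completes Theorem~\ref{thm:norm}. The appendix contains some one-variable inequalities and the proof of Corollary~\ref{cor:dyn}. Throughout,
\[
 R=1+\rho,\qquad \kappa=1+1/K.
\]

\section{Lower Bounds on the Worst-Case Price of Anarchy}\label{sec:lower}

The set $N_i(z)$ does not depend on $z_i$. In a Euclidean game, the best response of $i$ is therefore to move a fraction $1/R$ of the way from $s_i$ to the mean of the neighbors' opinions.

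\subsection{Scalar Opinions}

\begin{lemma}\label{lem:lbline}
The worst-case PoA of scalar games with $K=1$ is at least $R(\rho+4)/\rho^2$.
\end{lemma}
\begin{proof}
Let $n$ be even and let $1/(\rho+2)<u<1/\rho$. Choose internal opinions with $s_{2k}-s_{2k-1}=(\rho+2)u$ and $s_{2k+1}-s_{2k}=1$.

In the profile $x$, persons $2k-1$ and $2k$ each move a distance $u$ toward the other. The opinion of $i$'s partner is at distance $Ru$ from $s_i$, and any opinion on the other side of $s_i$ is at distance at least $1+u>Ru$. So partners follow each other and $x$ is an equilibrium. Each person pays $\rho Ru^2$.

In the profile $y$, persons $2k$ and $2k+1$ each move a distance $2/(\rho+4)$ toward the other, and persons $1$ and $n$ do not move. Since $(\rho+2)u>1$, the new partners follow each other, and each pays $\rho/(\rho+4)$. The two end persons pay a bounded amount. Let $n\to\infty$ and then $u\to1/\rho$.
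\end{proof}

\subsection{Euclidean Opinions}

The next two constructions use the same persons. Let $q>2K$. A person is a pair $(S,a)$ with $S\subset\{1,\dots,q\}$, $|S|=K$, and $a\in\{1,\dots,q\}\setminus S$. The $q-K$ persons with the same $S$ form a \emph{cluster}. The $K+1$ persons with the same $S\cup\{a\}$ form a \emph{group}. A cluster and a group share at most one person. At equilibrium everyone will follow their group, while the planner will use the clusters.

\begin{lemma}\label{lem:lbeuc}
As $K\to\infty$, the lower limit of the worst-case PoA of Euclidean games is at least $R(2\rho+1)/\rho^2$.
\end{lemma}
\begin{proof}
Fix $1<h<R/\rho$ and let $\ell=1+h$. In $\R^q$, put
\[
 s_{(S,a)}=\ell\one_S+e_a=\ell\one_{S\cup\{a\}}-he_a.
\]
Let $x_i=(\rho s_i+\kappa\bar s)/(\rho+\kappa)$, where $\bar s$ is the mean internal opinion of $i$'s group. Then $x_i$ is the best response of a person who follows the rest of that group. Uniformly in $q$, the point $x_{(S,a)}$ is within $O(K^{-1/2})$ of
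\[
 \tilde x_{(S,a)}=\ell\one_{S\cup\{a\}}-(h\rho/R)e_a=\ell\one_S+(1+h/R)e_a.
\]
For $j\ne i$, the value of $\norm{\tilde x_j-s_i}^2$ is $h^2+(h\rho/R)^2$ within a group and $(1+h/R)^2+1$ within a cluster. In all other cases some coordinate differs by $\ell$, so the value is at least $\ell^2$. Since $h<R/\rho$, the first value is strictly the smallest. Hence $x$ is an equilibrium for large $K$, and the cost per person tends to $h^2\rho(2\rho+1)/R^2$.

In the profile $y$, some $K$ members of each cluster $S$, called its leaders, express $\ell\one_S$. Every other member expresses $\ell\one_S+(\rho/R)e_a$. The leaders' opinions are at distance $1$ from $s_{(S,a)}$. The opinions of the other members of the cluster are farther, and those of other clusters are at distance at least $h>1$. So each non-leader follows the leaders and pays $\rho/R$. A leader's cost is bounded independently of $q$, and the fraction of leaders tends to $0$ as $q\to\infty$. Let $q\to\infty$, then $K\to\infty$, and then $h\to R/\rho$.
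\end{proof}

\subsection{General Norms}

We use the Arens--Eells space of a finite metric space \cite{AE}. This is a finite-dimensional normed space that contains the metric space isometrically as an affine basis. The affine extension of every $1$-Lipschitz real function on the metric space is $1$-Lipschitz on the whole normed space.

\begin{lemma}\label{lem:lbnorm}
Let $0<u\le1/\tau$ and $b=1+\rho u^\alpha$, and suppose that $b>u$. Then the worst-case PoA over all norms is at least $2^\alpha(1+1/\tau)^{\alpha-1}b/(b-u)^\alpha$.
\end{lemma}
\begin{proof}
Put $\theta=\rho u^{\alpha-1}\le1$, so that $b=1+\theta u$. Choose $\ell$ with $b-u<2\ell\le b$, and choose $K$ with $\theta K\min\{1,b-u\}\ge1$. Form a graph with vertices $s_i,x_i$ for each person $i$ and a vertex $o_S$ for each cluster. Write $o(i)$ for the vertex of $i$'s cluster. The edges and their lengths are
\[
 o(i)s_i:\ \ell,\qquad s_ix_i:\ u,\qquad x_ix_j:\ 1,\qquad s_ix_j:\ b,
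\]
where the last two types join distinct persons of the same group. Let $d$ be the shortest-path metric, and play the game in its Arens--Eells space.

\emph{The profile $x$ is an equilibrium.} A path from $s_i$ to the vertex $x_k$ of another group passes through some $o_S$, so it has length at least $2\ell+u>b$. Hence $i$ follows the $K$ other members $j$ of its group. On the vertices, define
\[
 \psi=-\big(u-d(s_i,\cdot)\big)_+,\qquad \beta_j=\big(1-d(x_j,\cdot)\big)_+ .
\]
The function $\psi$ is supported on $o(i)$ and the vertices $s_k$ of $i$'s cluster. The function $\beta_j$ is supported on $\{x_j,s_j,o(j)\}$. These supports are pairwise disjoint, so $\sum_j\beta_j=\max_j\beta_j$ is $1$-Lipschitz. The only edge between the supports of $\psi$ and $\beta_j$ is $s_ix_j$. Since $\theta u+1=b$ and $u+1/(\theta K)\le b$, the functions
\[
 \varphi_j=\theta\psi+\beta_j,\qquad \varphi_0=\psi+\frac1{\theta K}\sum_j\beta_j
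\]
are $1$-Lipschitz. Extend them affinely. They vanish at $x_i$ and satisfy $\varphi_j(x_j)=1$, $\varphi_0(s_i)=-u$, and $\frac1K\sum_j\varphi_j=\theta\varphi_0$. By convexity, any opinion $z$ costs person $i$ at least
\[
 \rho|u+\varphi_0(z)|^\alpha+\frac1K\sum_j|1-\varphi_j(z)|^\alpha
 \ \ge\ b+\alpha\Big(\theta\varphi_0(z)-\frac1K\sum_j\varphi_j(z)\Big)=b.
\]
The opinion $x_i$ costs at most $b$. So $x$ is an equilibrium in which everyone pays $b$.

\emph{A cheaper profile.} Let $K$ leaders in each cluster express $o_S$, and let every other person express $(\tau s_i+o(i))/(1+\tau)$. The function $d(s_i,\cdot)$ equals $\ell$ at $o(i)$, and is at least $2\ell$ at every other $s_k$ and $o_S$. Its affine extension shows that each non-leader follows exactly the leaders of its cluster, and so pays $\ell^\alpha(1+1/\tau)^{1-\alpha}$. The leaders again have bounded costs. Let $q\to\infty$ and then $2\ell\to b-u$.
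\end{proof}

\section{Tools for Upper Bounding the Price of Anarchy}\label{sec:tools}

A \emph{network} $P$ is a set of arcs $(i,j)$ with $i\ne j$, exactly $K$ of which leave each person. Define
\[
 SC_P(y)=\rho\sum_i\norm{y_i-s_i}^\alpha+\frac1K\sum_{(i,j)\in P}\norm{y_i-y_j}^\alpha.
\]
Since $SC(y)=SC_P(y)$ for some $P$, it suffices to compare equilibria with $SC_P(y)$ for arbitrary $P$ and $y$. Our upper bounds thus hold even if the planner also chooses the network.

A pair $\{i,j\}$ joined by an arc is an \emph{edge}. It is \emph{mutual}, written $i\leftrightarrow j$, if both arcs are present. It is \emph{single}, written $i\to j$, if $(i,j)\in P$ and $(j,i)\notin P$.

\subsection{The Equilibrium Inequalities}

In this section and the next, the game is Euclidean and $x$ is a correlated equilibrium. We write $|\cdot|$ for Euclidean length. Random vectors are treated as elements of a Hilbert space, with $\langle\xi,\zeta\rangle=\E\,\xi^T\zeta$ and norm $\norm{\cdot}$. Define
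\begin{gather*}
 u_i=x_i-s_i,\qquad U_i=\norm{u_i},\qquad a_i^2=\E\Big[\frac1K\sum_{j\in N_i(x)}|x_j-s_i|^2\Big],\\
 C_i=a_i^2-RU_i^2,\qquad b_i=a_i^2-U_i^2,\qquad
 g_{ij}=\norm{x_j-s_i}^2-a_i^2,\qquad f_{ij}=b_i+g_{ij}.
\end{gather*}

Parts (a) and (b) of the next lemma come from deviations along a line, as in local smoothness arguments \cite{RS,BGM}.

\begin{lemma}\label{lem:eq}
For every person $i$:
\begin{enumerate}
\item[(a)] $\E\,c_i(x)=C_i$.
\item[(b)] $a_i\ge RU_i$. In particular, $b_i\ge0$.
\item[(c)] If $0\le W_j\le1/K$ and $\sum_{j\ne i}W_j\ge1$, then $\sum_{j\ne i}W_jg_{ij}\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=\frac1K\sum_{j\in N_i(x)}(x_j-s_i)$, so that $\norm{\xi}\le a_i$. Expressing $s_i+tu_i$ has expected cost $a_i^2-2t\langle\xi,u_i\rangle+Rt^2U_i^2$. This is minimized at $t=1$, so $\langle\xi,u_i\rangle=RU_i^2$. Parts (a) and (b) follow. For (c), normalize $W$ to a probability vector. Its entries are still at most $1/K$. In every realization, the $W$-average of $|x_j-s_i|^2$ is therefore at least the average of the $K$ smallest values.
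\end{proof}

\begin{lemma}\label{lem:edge}
For $i\ne j$ and $d=|s_i-s_j|$,
\[
 C_i+g_{ij}+C_j+g_{ji}\le\frac R\rho\cdot2d^2,
 \qquad
 C_i+g_{ij}+\frac{g_{ji}}R\le\frac R\rho\cdot\frac{\rho+3}{\rho+2}\,d^2.
\]
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality and Lemma~\ref{lem:eq}(b) give
\begin{align*}
 C_i+g_{ij}&\le(d+U_j)^2-RU_i^2\le\frac R\rho d^2+R(U_j^2-U_i^2),\\
 g_{ji}&\le(d+U_i)^2-R^2U_j^2\le\frac{R^2}{R^2-1}d^2+R^2(U_i^2-U_j^2).
\end{align*}
The terms in $U_i,U_j$ cancel in both sums, and $R^2-1=\rho(\rho+2)$.
\end{proof}

The next lemma lets us move mass from one person to another at the exchange rate
\[
 \chi=\Big(\frac{R+1}{R-1}\Big)^2=\Big(1+\frac2\rho\Big)^2.
\]

\begin{lemma}[Exchange]\label{lem:exchange}
For $i\ne j$, we have $b_i+(1+\frac1R)g_{ij}\le\chi\big[b_j+(1-\frac1R)g_{ji}\big]$.
\end{lemma}
\begin{proof}
Let $X=\norm{x_j-s_i}$ and $Y=\norm{x_i-s_j}$. By Lemma~\ref{lem:eq}(b), the left side is at most $(R+1)(X^2/R-U_i^2)$, and the bracket is at least $(R-1)(Y^2/R+U_j^2)$. Since $X\le U_i+Y+U_j$, two uses of Cauchy--Schwarz give
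\[
 \frac{X^2}R-U_i^2\le\frac{(Y+U_j)^2}{R-1}\le\frac{R+1}{R-1}\Big(\frac{Y^2}R+U_j^2\Big).\qedhere
\]
\end{proof}

\subsection{The Resolvent of the Planner's Network}

For a parameter $\lambda\in[1,\kappa]$, define
\begin{equation}\label{eq:par}
 r=\frac{\rho(2\rho+\lambda)}{3\rho+2\lambda},\qquad L=r+\lambda,\qquad\nu=\kappa-\lambda,\qquad
 \Gamma_\lambda=\frac{(2\rho+\lambda)(\rho+\lambda)}{\rho^2}.
\end{equation}
Give each edge of $P$ the weight $B_{ij}=1/K+\omega_{ij}$. Here $\omega_{ij}=\omega_{ji}\in[0,1/K]$ will be chosen later on mutual edges, and is $0$ on all other pairs. Non-edges have $B_{ij}=0$. Let $A$ be the Laplacian of these weights, and let
\[
 G=r(rI+A)^{-1}.
\]
The matrix $G$ is symmetric and nonnegative, has row sums $1$, and is positive within each connected component. The equation $(rI+A)G=rI$ reads
\begin{align}
 rG_{ij}&=\sum_lB_{jl}(G_{il}-G_{ij})\qquad(j\ne i),\label{eq:off}\\
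 r(1-G_{ii})&=\sum_jB_{ij}(G_{ii}-G_{ij}).\label{eq:diag}
\end{align}
Finally, put $M=L(I-G)$ and $\eta_i=(Ms)_i-\rho u_i$. Matrices act on the index of persons.

The next lemma compares two quadratic forms one eigenvalue at a time, as in the proof of the $9/8$ bound \cite{BKO}. The value of $r$ is chosen to make the comparison sharp.

\begin{lemma}\label{lem:spectral}
Suppose that
\begin{equation}\label{eq:goal}
 \sum_ib_i\le\sum_i\sum_{j\ne i}LG_{ij}f_{ij}+\frac1\rho\sum_i\norm{\eta_i}^2.
\end{equation}
Then $\sum_iC_i\le\Gamma_\lambda SC_P(y)$ for every $y$. The same holds with all sums, including those in $SC_P$, restricted to one connected component.
\end{lemma}
\begin{proof}
Expanding gives $f_{ij}+f_{ji}=2\langle s_i-s_j,x_i-x_j\rangle$. So the double sum in \eqref{eq:goal} equals $2\langle Ms,s+u\rangle$. Since $C_i=b_i-\rho U_i^2$, inequality \eqref{eq:goal} becomes
\[
 \sum_iC_i\le2\langle s,Ms\rangle+\norm{Ms}^2/\rho.
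\]
On the other hand, minimizing over $y$ shows that
\[
 SC_P(y)\ge\langle y,Ay\rangle+\rho\norm{y-s}^2\ge\langle s,\rho A(\rho I+A)^{-1}s\rangle.
\]
Both forms in $s$ vanish on the kernel of $A$. For an eigenvalue $t>0$ of $A$, the eigenvalue of $M$ is $w=Lt/(r+t)$, and $w/t=(L-w)/r$. Put $\delta=(w-\lambda)/(2\rho+\lambda)$. Using $\frac1r-\frac1\rho=\frac{\rho+\lambda}{\rho(2\rho+\lambda)}$, the ratio of the two forms on this eigenspace is
\[
 \Big(2+\frac w\rho\Big)\Big(\frac{L-w}r+\frac w\rho\Big)
 =\frac{2\rho+\lambda}\rho(1+\delta)\cdot\frac{\rho+\lambda}\rho(1-\delta)\le\Gamma_\lambda.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:eq}(c), inequality \eqref{eq:goal} holds if the off-diagonal entries of $LG$ are at most $1/K$ and sum to at least $1$ in each row. The next lemma shows where a row can fall short.

\begin{lemma}\label{lem:row}
For every $i$,
\[
 L(1-G_{ii})-1\ge\sum_{j:\,j\to i}\Big(\frac{G_{ii}}K-\nu G_{ij}\Big)-\sum_{j:\,i\to j}\nu G_{ij}
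 +\sum_{j:\,j\leftrightarrow i}\big(\omega_{ij}(G_{ii}-G_{ij})-\nu G_{ij}\big).
\]
\end{lemma}
\begin{proof}
The left side equals $(\lambda-1)\sum_{j\ne i}G_{ij}+r(1-G_{ii})-G_{ii}$. Drop the non-edges from the sum, and use \eqref{eq:diag} and $\lambda-1=1/K-\nu$. Each edge at $i$ then contributes $G_{ii}/K-\nu G_{ij}+\omega_{ij}(G_{ii}-G_{ij})$. The terms $G_{ii}/K$ of the $K$ outgoing arcs cancel $-G_{ii}$.
\end{proof}

\section{The Exact Worst-Case PoA of Euclidean Games}\label{sec:exact}

\subsection{Scalar Opinions}

On the line, Lemmas~\ref{lem:eq} and~\ref{lem:edge} are enough.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The lower bound is Lemma~\ref{lem:lbline}. For the upper bound, assume $s_1\le\dots\le s_n$. Sorting $y$ and relabeling $P$ accordingly preserves the disagreement term of $SC_P(y)$ and does not increase $\sum_i(y_i-s_i)^2$. So we may assume $y_1\le\dots\le y_n$. We may also assume that each $i$ points to $K$ persons whose $y_j$ are nearest to $y_i$, and these can be chosen with $|i-j|\le K$.

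Apply Lemma~\ref{lem:eq}(c) with weight $1/K$ on each arc of $P$ and weight $1/(KR)$ on the reverse of each single arc. This gives
\begin{equation}\label{eq:line}
 K\sum_iC_i\le\sum_{i\leftrightarrow j,\ i<j}(C_i+g_{ij}+C_j+g_{ji})+\sum_{i\to j}\Big(C_i+g_{ij}+\frac{g_{ji}}R\Big).
\end{equation}
For an edge with endpoints $i<j$ that carries $k\in\{1,2\}$ arcs, let
\[
 H_{ij}=k(y_j-y_i)^2+\rho(y_i-s_i)_+^2+\rho(s_j-y_j)_+^2.
\]
Since $0\le s_j-s_i\le(y_j-y_i)+(y_i-s_i)_++(s_j-y_j)_+$, Cauchy--Schwarz gives $(s_j-s_i)^2\le(1/k+2/\rho)H_{ij}$. By Lemma~\ref{lem:edge}, the edge contributes at most $R(\rho+4)H_{ij}/\rho^2$ to \eqref{eq:line} if it is mutual, and at most $R(\rho+3)H_{ij}/\rho^2$ if it is single. Each person has at most $K$ edges on each side, so $\sum H_{ij}\le K\,SC_P(y)$.
\end{proof}

\subsection{At Least Two Neighbors}

\begin{lemma}\label{lem:manyK}
Let $K\ge1$ and $\lambda\in[1,\kappa]$. If $(1+\chi)\nu\le r$, then $\sum_iC_i\le\Gamma_\lambda SC_P(y)$ for all $P$ and $y$.
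\end{lemma}
\begin{proof}
We choose $\omega$ so that mutual edges cause no shortfall in Lemma~\ref{lem:row}, bound the entries of $G$, and then apply the exchange lemma along single edges.

\emph{Step 1: the weights.} Let $\bar\omega=\nu/(K(r-\nu))$. The hypothesis gives $K\bar\omega\le1/\chi\le1$. Suppose that every $\omega_{ij}$ lies in $[0,\bar\omega]$, so that $B_{ij}\le r/(K(r-\nu))$. Fix $i$, and take $j\ne i$ with $G_{ij}$ largest. Then \eqref{eq:off} gives $rG_{ij}\le B_{ij}(G_{ii}-G_{ij})$. It follows, first for this $j$ and then for all $j\ne i$, that
\begin{equation}\label{eq:gap}
 G_{ii}-G_{ij}\ge K(r-\nu)G_{ij}.
\end{equation}
Consequently the right side of the system
\begin{equation}\label{eq:fix}
 \omega_{ij}=\frac{\nu G_{ij}}{\min\{G_{ii},G_{jj}\}-G_{ij}}\qquad(i\leftrightarrow j)
\end{equation}
is a continuous function of $\omega$ with values in $[0,\bar\omega]$. By Brouwer's theorem the system has a solution, which we fix.

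\emph{Step 2: the entries.} Let $\gamma$ be the largest off-diagonal entry of $G$. Let $d_j\ge K$ be the number of edges at $j$, and let $\Omega_j=\sum_l\omega_{jl}$. There are at most $K$ mutual edges at $j$, so $\Omega_j\le1/\chi\le(R-1)/(R+1)$. For $i\ne j$, equation \eqref{eq:off} and $\sum_{l\ne j}G_{il}=1-G_{ij}$ give
\begin{equation}\label{eq:entry}
 \Big(r+\frac{d_j+1}K+\Omega_j\Big)G_{ij}\le\frac1K+\Omega_j\gamma+\omega_{ij}(G_{ii}-\gamma).
\end{equation}
Apply this to a pair with $G_{ij}=\gamma$, labeled so that $G_{ii}\le G_{jj}$. By \eqref{eq:fix}, the last term is $0$ or $\nu\gamma$. Since $r+\kappa-\nu=L$, we obtain
\begin{equation}\label{eq:cap}
 L\gamma\le1/K.
\end{equation}
If $i\to j$, then $\omega_{ij}=0$ and $d_j\ge K+1$. In this case \eqref{eq:entry} and \eqref{eq:cap} give
\[
 \Big(L+\Omega_j+\nu+\frac1K\Big)G_{ij}\le\frac{L+\Omega_j}{KL}.
\]
Multiply by $L/(L+\Omega_j)$. This factor is at least $(R+1)/(2R)$ because $L\ge1$, and $\nu+1/K\ge2\nu$. Therefore
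\begin{equation}\label{eq:cap2}
 \big(L+(1+\tfrac1R)\nu\big)G_{ij}\le1/K\qquad(i\to j).
\end{equation}

\emph{Step 3: the exchange.} For each single edge $i\to j$, set
\[
 W_{ij}=\big(L+(1+\tfrac1R)\nu\big)G_{ij},\qquad W_{ji}=\big(L-(1-\tfrac1R)\chi\nu\big)G_{ij}.
\]
For all other pairs $i\ne j$, set $W_{ij}=LG_{ij}$. All these weights lie in $[0,1/K]$, by \eqref{eq:cap}, \eqref{eq:cap2}, and $\chi\nu\le r$. Also put
\[
 w_i=L(1-G_{ii})+\nu\sum_{j:\,i\to j}G_{ij}-\chi\nu\sum_{j:\,j\to i}G_{ij}.
\]
In Lemma~\ref{lem:row}, the mutual terms are nonnegative by \eqref{eq:fix}. By \eqref{eq:gap} and $\nu\le1/K$, we have $G_{ii}/K-\nu G_{ij}\ge(r-\nu)G_{ij}\ge\chi\nu G_{ij}$. Hence $\sum_{j\ne i}W_{ij}\ge w_i\ge1$.

Now apply Lemma~\ref{lem:exchange} to each single edge $i\to j$ with multiplier $\nu G_{ij}$, and then apply Lemma~\ref{lem:eq}. This yields
\[
 \sum_i\sum_{j\ne i}LG_{ij}f_{ij}\ge\sum_i\Big(w_ib_i+\sum_{j\ne i}W_{ij}g_{ij}\Big)\ge\sum_ib_i.
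\]
So \eqref{eq:goal} holds, and Lemma~\ref{lem:spectral} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largeK}]
Apply Lemma~\ref{lem:manyK} with $\lambda=\kappa$, so that $\nu=0$. The limit then follows from Lemma~\ref{lem:lbeuc}.
\end{proof}

For Theorem~\ref{thm:main} we use the parameter
\[
 \lambda_0=\max\{1,\ 2-\rho/3\}.
\]
It satisfies $\Gamma_{\lambda_0}\le\Gamma(\rho)$. Indeed, equality holds for $\rho\ge3$, and for $\rho\le3$ we have $\rho^2(\Gamma(\rho)-\Gamma_{\lambda_0})=\rho(3-\rho)/9$. The following inequality is checked in Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num2}
If $K\ge2$ and $\lambda=\min\{\kappa,\lambda_0\}$, then $(1+\chi)\nu\le r$.
\end{lemma}

Together with Lemma~\ref{lem:manyK}, this gives $\sum_iC_i\le\Gamma(\rho)SC_P(y)$ whenever $K\ge2$.

\subsection{One Neighbor}

For $K=1$ the exchange rate $\chi$ can be too high. We use two further facts: the planner's network can be taken to be a forest, and at its leaves the terms $\eta_i$ in \eqref{eq:goal} allow a cheaper exchange.

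Take $\lambda=\lambda_0$ in \eqref{eq:par}, so that $\nu=\min\{1,\rho/3\}$, and define
\[
 r'=r+\frac r{r+1},\qquad\mu=r+1-\nu,\qquad\mu'=r'+1-\nu.
\]
The next lemma is also checked in Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num1}
These parameters satisfy $r\ge\rho/2\ge3\nu/2$ and $1\le\mu\le\mu'\le L$. Moreover,
\[
 r'\ge2\nu,\qquad \frac r2\ge\nu-\frac1{10},\qquad\frac\nu\mu\le\frac{7\rho}{10R},\qquad5\nu\le\mu+\frac{4\mu'}\chi.
\]
\end{lemma}

\begin{lemma}\label{lem:oneK}
If $K=1$, then $\sum_iC_i\le\Gamma(\rho)SC_P(y)$ for all $P$ and $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:eq}(c), $g_{ij}\ge0$ for all $i\ne j$. Together with Lemma~\ref{lem:exchange}, this gives
\begin{equation}\label{eq:one}
 b_i\le f_{ij},\qquad b_i\le\chi f_{ji}.
\end{equation}
Order the unordered pairs by $|y_i-y_j|$, breaking ties in a fixed way. We may assume that each person points along the first pair that contains them, since this minimizes $SC_P(y)$. Every directed cycle then has length two. So each component is a tree with one mutual edge, toward which all other edges point. We prove the bound for each component separately.

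Suppose that a component is a pair $\{i,j\}$. Lemma~\ref{lem:edge} and Cauchy--Schwarz give the required bound:
\[
 C_i+C_j\le\frac{2R}\rho|s_i-s_j|^2\le\frac{R(\rho+4)}{\rho^2}\big(2|y_i-y_j|^2+\rho|y_i-s_i|^2+\rho|y_j-s_j|^2\big).
\]
Now consider a component with at least three persons. Set $\omega=1$ on its mutual edge. By Lemma~\ref{lem:spectral}, it suffices to prove \eqref{eq:goal} on this component.

\emph{Step 1: the resolvent of a tree.} For every edge $\{i,j\}$,
\begin{equation}\label{eq:tree}
 B_{ij}(G_{ii}-G_{ij})\ge
 \begin{cases} rG_{ij}&\text{always},\\ r'G_{ij}&\text{if $j$ lies on another edge}.\end{cases}
\end{equation}
To see this, sum \eqref{eq:off} over the persons $k$ on $j$'s side of the edge. The result is $B_{ij}(G_{ii}-G_{ij})=r\sum_kG_{ik}$, which gives the first bound. If $\{j,l\}$ is another edge, let $Z\ge G_{il}$ be the sum of $G_{ik}$ over $l$'s side of it. The same summation gives $rZ=B_{jl}(G_{ij}-G_{il})\ge G_{ij}-Z$. Thus $Z\ge G_{ij}/(r+1)$, which gives the second bound.

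\emph{Step 2: passing mass to children.} Call $i$ a \emph{child} of $j$ if $i\to j$. In that case, put
\[
 \sigma_i=\tfrac45\mu G_{ij}\ \text{ if $i$ has no child},\qquad
 \sigma_i=\tfrac45\mu'G_{ij}\ \text{ otherwise}.
\]
Let $w_j=L(1-G_{jj})-\sum_{i:\,i\to j}\sigma_i$. Since $\sigma_i\le LG_{ij}$, the first inequality in \eqref{eq:one} gives
\begin{equation}\label{eq:pass}
 \sum_j\sum_{i\ne j}LG_{ji}f_{ji}\ge\sum_jw_jb_j+\sum_{i\to j}\sigma_if_{ji}.
\end{equation}
A child $i$ of $j$ contributes $G_{jj}-\nu G_{ij}$ to row $j$ in Lemma~\ref{lem:row}. By \eqref{eq:tree}, $\sigma_i$ is at most four fifths of this amount. What remains is at least
\begin{equation}\label{eq:keep}
 \tfrac15(G_{jj}-\nu G_{ij})\ge\frac{\mu G_{jj}}{5(r+1)}.
\end{equation}
We now examine each person $i$. Let $j$ be the person whom $i$ follows in $P$.

\emph{Step 3: the mutual edge.} Suppose $i\leftrightarrow j$. This edge contributes $G_{ii}-(1+\nu)G_{ij}$ in Lemma~\ref{lem:row}. If $i$ has no child, then $j$ has one, and \eqref{eq:tree} gives $w_i-1\ge(r'/2-\nu)G_{ij}\ge0$. If $i$ has a child, then \eqref{eq:keep} and $G_{ii}\ge(1+r/2)G_{ij}$ give $w_i-1\ge(r/2-\nu+\mu/10)G_{ij}\ge0$. In both cases $w_i\ge1$.

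\emph{Step 4: other persons with children.} Suppose $i\to j$ and $i$ has a child. Lemma~\ref{lem:row}, \eqref{eq:keep}, and $G_{ii}\ge(1+r)G_{ij}$ give $1-w_i\le(\nu-\mu/5)G_{ij}$. By Lemma~\ref{lem:num1}, this is at most $\sigma_i/\chi$. Hence $(1-w_i)b_i\le\sigma_if_{ji}$ by \eqref{eq:one}.

\emph{Step 5: other persons without children.} Suppose $i\to j$ and $i$ has no child. Lemma~\ref{lem:row} gives $1-w_i\le\nu G_{ij}$. We claim that
\begin{equation}\label{eq:leaf}
 \nu G_{ij}b_i\le\sigma_if_{ji}+\frac1\rho\big(\norm{\eta_i}^2+G_{ij}\norm{\eta_j}^2\big).
\end{equation}
The only edge at $i$ has weight $1$. So row $i$ of the identity $LA=(rI+A)M$ gives $L(s_i-s_j)=(r+1)(Ms)_i-(Ms)_j$. Substituting $Ms=\rho u+\eta$, we get
\[
 \Big(\rho+\frac L{r+1}\Big)(s_i-s_j)=\rho(x_i-s_j)+\eta_i-\frac{\rho u_j+\eta_j}{r+1}.
\]
The coefficient on the left is at least $R$. Let $Y=\norm{x_i-s_j}$. Then $RU_j\le a_j\le Y$ and $a_i\le|s_i-s_j|+U_j$. Therefore
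\[
 a_i\le(1+\epsilon)Y+\frac{\norm{\eta_i}}R+\frac{\norm{\eta_j}}{R(r+1)},
 \qquad\text{where }\epsilon=\frac\rho{R^2(r+1)}\le\frac1{2(\rho+2)}.
\]
The bound on $\epsilon$ uses $\rho/R^2\le1/4$ and $r\ge\rho/2$. It implies $(1+\epsilon)^2\le(\rho+2)/R$. Also $f_{ji}=Y^2-U_j^2\ge\rho(\rho+2)Y^2/R^2$, so $(1+\epsilon)^2Y^2\le(R/\rho)f_{ji}$. By Cauchy--Schwarz, $\nu G_{ij}a_i^2$ is at most the right side of \eqref{eq:leaf} multiplied by
\[
 \frac54\cdot\frac\nu\mu\cdot\frac R\rho+\frac\rho{R^2}\Big(\nu G_{ij}+\frac\nu{(r+1)^2}\Big)
 \le\frac78+\frac14\Big(\frac27+\frac16\Big)<1.
\]
Here we used Lemma~\ref{lem:num1}, including $\nu\le\min\{1,2r/3\}$. We also used $G_{ij}\le1/(r+2)$, which follows from \eqref{eq:tree} and $G_{ii}+G_{ij}\le1$. Since $b_i\le a_i^2$, the claim follows.

Finally, add the conclusions of Steps 3--5. Each $\norm{\eta_k}^2/\rho$ appears with total coefficient at most $1$: a person without children appears at most once, and a person with children appears with coefficients $G_{ik}$ that sum to at most $1$. Together with \eqref{eq:pass}, this proves \eqref{eq:goal}.
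\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:eq}(a), $\E\,SC(x)=\sum_iC_i$. The upper bound follows from Lemmas~\ref{lem:manyK} and~\ref{lem:num2} when $K\ge2$, and from Lemma~\ref{lem:oneK} when $K=1$. Lemmas~\ref{lem:lbline} and~\ref{lem:lbeuc} give the two terms of the maximum as lower bounds.
\end{proof}

\section{The Worst-Case PoA for General Norms}\label{sec:norm}

We return to an arbitrary norm and exponent. In place of the resolvent, we use a network in which everyone has exactly $K$ followers. It is built by splitting off pairs of arcs, a classical operation; see \cite{CFLY} for its use in reducing degrees under metric costs.

\begin{lemma}\label{lem:split}
For every network $P$ and profile $y$, there is a network $Q$ with all in-degrees equal to $K$ such that
\[
 \sum_{(i,j)\in Q}\norm{y_i-y_j}^\alpha\le2^\alpha\sum_{(i,j)\in P}\norm{y_i-y_j}^\alpha.
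\]
\end{lemma}
\begin{proof}
The edges of $P$ form a simple graph of minimum degree at least $K$. Repeatedly delete an edge whose endpoints both have degree above $K$, until there is none. Call a person \emph{heavy} if their degree is still above $K$. No two heavy persons are adjacent. Replace each remaining edge by two opposite arcs.

Suppose that a heavy person $j$ still has out-degree above $K$. Pick an arc $(i,j)$. Person $i$ is not heavy, so $i$ has $K-1$ out-neighbors besides $j$. As $j$ has at least $K+1$ out-neighbors, one of them, say $k$, is neither $i$ nor an out-neighbor of $i$. Replace $(i,j)$ and $(j,k)$ by $(i,k)$. This lowers the in-degree and out-degree of $j$ by one and changes no other degree. The new arc has no heavy endpoint, so it is never replaced.

At the end, all in-degrees and out-degrees equal $K$. Every arc stands for a path of at most two edges of $P$, and every edge is used at most twice. The inequality $(a+b)^\alpha\le2^{\alpha-1}(a^\alpha+b^\alpha)$ completes the proof.
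\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
The function $p(u)=1-u+\rho u^\alpha$ is minimized where $\alpha\rho u^{\alpha-1}=1$, which is inside $(0,1/\tau)$. Its minimum is positive exactly when $\rho>\rho_\alpha$. If $\rho\le\rho_\alpha$, let $u$ increase to the first zero of $p$ in Lemma~\ref{lem:lbnorm}. This shows that the worst-case PoA is infinite. If $\rho>\rho_\alpha$, the same lemma gives the stated value as a lower bound.

For the upper bound, let $x$ be a correlated equilibrium. Fix $P$ and $y$, and take $Q$ from Lemma~\ref{lem:split}. Define $U,T,V,D\ge0$ by
\begin{align*}
 U^\alpha&=\E\sum_i\norm{x_i-s_i}^\alpha,&
 T^\alpha&=\frac1K\,\E\sum_i\sum_{j\in N_i(x)}\norm{x_j-x_i}^\alpha,\\
 D^\alpha&=\frac1K\sum_{(i,j)\in Q}\norm{s_j-s_i}^\alpha,&
 V^\alpha&=\frac1K\,\E\sum_i\sum_{j\in N_i(x)}\norm{x_j-s_i}^\alpha.
\end{align*}
Sum the equilibrium conditions for the unilateral deviations to $(1-t)x_i+ts_i$. By Minkowski's inequality, for $0\le t\le1$,
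\[
 T^\alpha+\rho U^\alpha\le\big((1-t)T+tV\big)^\alpha+\rho(1-t)^\alpha U^\alpha.
\]
Differentiating at $t=0$ gives $\rho U^\alpha\le T^{\alpha-1}(V-T)$. If $T=0$, the equilibrium therefore has cost $0$. Otherwise put $u=U/T$. Since $V\le T+U$, we get $u\le1/\tau$.

Replacing each $N_i(x)$ by the out-neighbors of $i$ in $Q$ cannot decrease $V$. All in-degrees of $Q$ equal $K$, so Minkowski's inequality gives $V\le D+U$. It follows that $Tp(u)\le D$, and hence
\[
 \E\,SC(x)=T^\alpha(1+\rho u^\alpha)\le\frac{1+\rho u^\alpha}{p(u)^\alpha}\,D^\alpha.
\]
Finally, let $F^\alpha=\frac1K\sum_{(i,j)\in P}\norm{y_i-y_j}^\alpha$ and $Y^\alpha=\sum_i\norm{y_i-s_i}^\alpha$. Minkowski's inequality and Lemma~\ref{lem:split} give $D\le2F+2Y$. By H\"older's inequality,
\[
 D^\alpha\le2^\alpha(1+1/\tau)^{\alpha-1}(F^\alpha+\rho Y^\alpha)=2^\alpha(1+1/\tau)^{\alpha-1}SC_P(y).\qedhere
\]
\end{proof}

\appendix
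\section{Omitted Proofs}

\subsection{Lemmas~\ref{lem:num2} and~\ref{lem:num1}}\label{app:num}

For $\lambda=\lambda_0$, definition \eqref{eq:par} gives
\[
 r=\frac{\rho(5\rho+6)}{7\rho+12}\quad(\rho\le3),\qquad r=\frac{\rho(2\rho+1)}{3\rho+2}\quad(\rho\ge3).
\]
On $\rho\ge3$, the value $\nu$ is constant, $\chi$ decreases, and $r,r',\mu,\mu'$, and $\rho/R$ increase. So Lemma~\ref{lem:num2} and the four displayed inequalities of Lemma~\ref{lem:num1} need to be checked only for $\rho\le3$.

\begin{proof}[Proof of Lemma~\ref{lem:num2}]
If $\lambda=\kappa$, then $\nu=0$. Otherwise $\lambda=\lambda_0<\kappa\le3/2$, so $\rho>3/2$ and $\nu\le(2\rho-3)/6$. We compute
\[
 r-(1+\chi)\frac{2\rho-3}6=\frac{\rho^4-13\rho^3+2\rho^2+66\rho+72}{3\rho^2(7\rho+12)}.
\]
The numerator is concave on $[1,3]$. It equals $128$ at $\rho=1$ and $18$ at $\rho=3$, so it is positive on this interval.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num1}]
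The bounds $r\ge\rho/2\ge3\nu/2$ follow from the definitions. Since $L=r+2-\nu$, they give $1\le\mu\le\mu'\le L$. Now let $\rho\le3$, so that $\nu=\rho/3$. Then
\[
 r=\frac\rho2+\frac{3\rho^2}{2(7\rho+12)}\ge\frac\rho2+\frac{\rho^2}{22}.
\]
Hence $r/2-\nu\ge\rho^2/44-\rho/12\ge-11/144>-1/10$. Also
\[
 r'\ge\rho\Big(\frac12+\frac\rho{22}+\frac1{\rho+2}\Big)\ge\frac{5\rho}6\ge2\nu.
\]
The middle inequality is equivalent to $3\rho^2-16\rho+22\ge0$, which holds because the discriminant is negative. It follows that $\mu\ge1+\rho/6$ and $\mu'\ge1+\rho/2$, so
\[
 \mu+\frac{4\mu'}\chi-5\nu\ge1-\frac{3\rho}2+\frac{2\rho^2}{\rho+2}=\frac{(\rho-2)^2}{2(\rho+2)}\ge0.
\]
Finally, $\nu/\mu=\rho(7\rho+12)/(8\rho^2+27\rho+36)$. So $\nu/\mu\le7\rho/(10R)$ is equivalent to $14\rho^2+\rho\le132$, which holds for $\rho\le3$.
\end{proof}

\subsection{Corollary~\ref{cor:dyn}}

\begin{proof}
The trajectory stays in the convex hull of the internal and initial opinions, so it is bounded. Let $a_i(t)^2=\frac1K\sum_{j\in N_i(z(t))}|z_j(t)-s_i|^2$. The computation in Lemma~\ref{lem:eq} gives
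\[
 c_i\big(z_i(t+1),z_{-i}(t)\big)=a_i(t)^2-R|z_i(t+1)-s_i|^2,\qquad a_i(t)\ge R|z_i(t+1)-s_i|.
\]
Take a sequence of horizons $T$ that attains the upper limit. Pass to a subsequence along which the empirical distribution of $z(0),\dots,z(T-1)$ converges weakly to the law of a random profile $x$, and each time average of $a_i(t)^2$ converges to a number $a_i^2$. Define $U_i,C_i,b_i,g_{ij},f_{ij}$ from $x$ and these numbers as in Section~\ref{sec:tools}.

Shifting time by one step does not change a limiting average. So the average cost converges to $\sum_iC_i$, and parts (b) and (c) of Lemma~\ref{lem:eq} hold in the limit. These two properties are all that the proof of $\sum_iC_i\le\Gamma(\rho)SC_P(y)$ uses.
\end{proof}

\end{document}
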